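\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\W}{W^{1,2}_0(\Omega)}
\newcommand{\elle}[1]{L^{#1}(\Omega)}
\DeclareMathOperator{\dive}{div}

\title[Superlinear convection from one estimate]{Elliptic problems with superlinear convection: existence and uniqueness from one estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{superlinear convection, noncoercive operators, method of continuity}

\begin{document}

\begin{abstract}
Boccardo, Buccheri and Cirmi proved that the Dirichlet problem for
\[
-\dive(M(x)\nabla u)=-\dive(h(u)E(x))+f(x)
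\]
has a unique bounded weak solution, for data of any size, if $1/(1+|h|)$ is integrable neither at $+\infty$ nor at $-\infty$. We give a short, self-contained proof. Boundedness, uniqueness and existence all follow from one pointwise estimate, the last through the contraction principle. No compactness argument is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This note is about the Dirichlet problem
\begin{equation}\label{problem}
\begin{cases}
-\dive(M(x)\nabla u)=-\dive(h(u)E(x))+f(x)\qquad&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$, $N>2$, is open and bounded. The matrix $M$ need not be symmetric; for some $\alpha>0$ it satisfies
\begin{equation}\label{alfa}
M\in[\elle\infty]^{N\times N},\qquad M(x)\xi\cdot\xi\ge\alpha|\xi|^2\quad\text{for a.e. }x\in\Omega\text{ and all }\xi\in\R^N.
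\end{equation}
On the nonlinearity we assume
\begin{equation}\label{ipoh}
h\in W^{1,\infty}_{loc}(\R),\qquad \lim_{|s|\to\infty}|H(s)|=\infty,\quad\text{where}\quad H(s)=\int_0^s\frac{dt}{1+|h(t)|}.
\end{equation}
The model case is $h(s)=s\log(e+|s|)$. A \emph{weak solution} of \eqref{problem} is a function $u\in\W$ such that $h(u)E\in[\elle2]^N$ and
\[
\io M\nabla u\cdot\nabla\varphi=\io h(u)E\cdot\nabla\varphi+\io f\varphi\qquad\forall\,\varphi\in\W.
\]
No smallness or sign condition is imposed on $E$, so the problem is in general not coercive. Nevertheless, the following result of Boccardo, Buccheri and Cirmi holds.

\begin{teo}\label{main}
Let \eqref{alfa} and \eqref{ipoh} hold, let $E\in[\elle r]^N$ with $r>N$, and let $f\in\elle m$ with $m>N/2$. Then \eqref{problem} has exactly one weak solution, and this solution belongs to $\elle\infty$.
\end{teo}

This is \cite[Theorem 1.1]{BBC} in a slightly stronger form. There it is also assumed that $h(0)=0$ and $|h(s)|/|s|\to\infty$, and uniqueness is proved among bounded solutions.

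The proof in \cite{BBC} truncates $h$, $E$ and $f$, and solves the resulting sequence of problems by Schauder's theorem. It then bounds $H(u_n)$ in $\elle\infty$ with the help of Stampacchia's results, bounds $u_n$ in $\W$, and passes to the limit by the theorems of Rellich and Vitali. Uniqueness comes from a comparison principle, which has its own proof.

We observe that the a priori bound, once it is stated for an arbitrary weight $\omega$, does all of this work. Lemma~\ref{key} says that, for $w\in\W$,
\begin{equation}\label{intro}
-\dive(M\nabla w)=-\dive\Phi,\quad|\Phi|\le\omega(w)\,g
\quad\Longrightarrow\quad
\Big|\int_0^{w(x)}\frac{ds}{\omega(s)}\Big|\le C_0\|g\|_{\elle r},
\end{equation}
with $C_0$ independent of $\omega$. For a solution, the weight $\omega=1+|h|$ shows that $h$ can be frozen outside a fixed interval without changing the problem. For a difference of solutions, the weight $\omega(s)=|s|+\epsilon$ shows that they depend on the data in a Lipschitz way in $\elle\infty$. This gives uniqueness. It also gives existence, because it allows the convection term to be switched on in finitely many steps, each of which is a contraction.

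Thus Schauder's theorem, the approximating sequence, the passage to the limit and the separate comparison principle all disappear. We prove \eqref{intro} in full. Apart from basic facts on Lebesgue and Sobolev spaces, we use only the Lax--Milgram lemma and the contraction principle.

\subsection{Bibliographic background}
The closest work is \cite{BBC}. The condition on $H$ and the test function $\int^u(1+|h|)^{-2}$ are taken from that paper, which builds on Boccardo's treatment \cite{Bo} of the case $h(s)=s$. For $\omega=1+|h|$, estimate \eqref{intro} is essentially the a priori bound of \cite{BBC}. The scheme of that paper was carried over to Leray--Lions operators by da Silva \cite{dS} and to parabolic equations by Achhoud \cite{Ac}; see also \cite{BFZ} for superlinear Fokker--Planck equations. We do not address the results of \cite{BBC} on unbounded solutions.

The other ingredients are classical too. The weight $|s|+\epsilon$ corresponds to the logarithmic test function in Trudinger's comparison principle \cite{Tr}, \cite[Theorem 10.7]{GT}. The differential inequality that ends the proof of Lemma~\ref{key} is the form of Stampacchia's level set method \cite{St} found in \cite{HS} and \cite[Chapter 2]{LU}. Using an $L^\infty$ bound to handle a convection term of arbitrary growth is an old device; see \cite{CC}. The stepwise argument is the method of continuity \cite[Theorem 5.2]{GT}, applied here to a nonlinear operator. The contribution of this note is to put these ideas together so that one inequality proves the whole theorem.

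\section{Proof of the results}

We write $\|\cdot\|_p$ for the norm of $\elle p$ or $[\elle p]^N$, and $\mathcal S$ for the constant in Sobolev's inequality $\|v\|_{2^*}\le\mathcal S\|\nabla v\|_2$ on $\W$, where $2^*=\frac{2N}{N-2}$. Given $r\in(N,\infty)$, we set
\[
\delta=\frac1N-\frac1r>0,\qquad C_0=\frac{\mathcal S}{\alpha}\Big(1+\frac1\delta\Big)|\Omega|^{\delta}.
\]
For $w\in\W$ and $\Phi\in[\elle2]^N$, the equation $-\dive(M\nabla w)=-\dive\Phi$ means that $\io M\nabla w\cdot\nabla\varphi=\io\Phi\cdot\nabla\varphi$ for all $\varphi\in\W$.

We use the standard chain rule \cite{St}, \cite[Section 7.4]{GT}. If $\psi$ is Lipschitz and piecewise $C^1$, $\psi(0)=0$ and $w\in\W$, then $\psi(w)\in\W$ and $\nabla\psi(w)=\psi'(w)\nabla w$, the product being $0$ where $w$ equals a corner point of $\psi$.

\begin{lemma}\label{key}
Assume \eqref{alfa}. Let $\omega:\R\to\R$ be continuous with $\inf\omega>0$, and put $P(s)=\int_0^s dt/\omega(t)$. Suppose that $w\in\W$, $\Phi\in[\elle2]^N$ and $g\in\elle r$, $N<r<\infty$, satisfy
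\[
-\dive(M\nabla w)=-\dive\Phi,\qquad|\Phi|\le\omega(w)\,g\quad\text{a.e. in }\Omega.
\]
Then $|P(w)|\le C_0\|g\|_r$ a.e. in $\Omega$.
\end{lemma}

\begin{proof}
Let $z=P(w)\in\W$ and, for $k\ge0$, let $A_k=\{z>k\}$. We test the equation with
\[
\varphi=\int_0^{w}\frac{\chi_{\{P(t)>k\}}}{\omega(t)^2}\,dt\in\W.
\]
Since $\nabla w=\omega(w)\nabla z$ and $\nabla\varphi=\chi_{A_k}\nabla z/\omega(w)$, the weight cancels and we obtain
\[
\alpha\int_{A_k}|\nabla z|^2\le\int_{A_k}g\,|\nabla z|.
\]
By H\"older's inequality, $\alpha\|\nabla(z-k)^+\|_2\le\|g\|_r|A_k|^{\frac12-\frac1r}$. Setting $B=\mathcal S\|g\|_r/\alpha$, we deduce from the inequalities of H\"older and Sobolev that
\begin{equation}\label{ode}
y(k):=\io(z-k)^+\le|A_k|^{\frac12+\frac1N}\,\mathcal S\|\nabla(z-k)^+\|_2\le B\,|A_k|^{1+\delta}.
\end{equation}
Moreover $y(k)=\int_k^\infty|A_t|\,dt$, so $y$ is Lipschitz and nonincreasing, and $y'(k)=-|A_k|$ a.e.

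Suppose that $y(\kappa)>0$ for some $\kappa\ge0$. Then $B>0$, and $Y=(y/B)^{\delta/(1+\delta)}$ is positive and Lipschitz on $[0,\kappa]$. By \eqref{ode},
\[
Y(0)\le|\Omega|^\delta,\qquad
Y'(k)=-\frac{\delta}{(1+\delta)B}\,\frac{|A_k|}{(y(k)/B)^{1/(1+\delta)}}\le-\frac{\delta}{(1+\delta)B}\quad\text{a.e.}
\]
Integrating over $[0,\kappa]$, we find $\kappa<(1+1/\delta)B|\Omega|^\delta=C_0\|g\|_r$. Hence $y$ vanishes at $C_0\|g\|_r$, that is, $z\le C_0\|g\|_r$ a.e. The lower bound follows on replacing $w$, $\Phi$, $\omega(s)$ by $-w$, $-\Phi$, $\omega(-s)$.
\end{proof}

\subsection{Lipschitz case}
We first solve the problem when the nonlinearity is bounded and globally Lipschitz.

\begin{prop}\label{lip}
Assume \eqref{alfa}. Let $b:\R\to\R$ be bounded and Lipschitz with constant $\ell$, and let $E\in[\elle r]^N$, $N<r<\infty$. Then, for every $t\in[0,1]$ and $F\in[\elle r]^N$, the problem
\begin{equation}\label{pt}
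u\in\W,\qquad-\dive(M\nabla u)=-\dive\big(t\,b(u)E+F\big)
\end{equation}
has exactly one solution.
\end{prop}

\begin{proof}
\textbf{Step 1: stability and uniqueness.} Every solution is bounded, by Lemma~\ref{key} with $\omega\equiv1$. Let $u_1,u_2$ solve \eqref{pt} with the same $t$ and with data $F_1,F_2$, and take any $\epsilon>\|F_1-F_2\|_r$. The difference $w=u_1-u_2$ solves $-\dive(M\nabla w)=-\dive\Phi$, where $\Phi=t\,(b(u_1)-b(u_2))E+F_1-F_2$, and
\[
|\Phi|\le(|w|+\epsilon)\Big(\ell|E|+\frac{|F_1-F_2|}{\epsilon}\Big).
\]
Lemma~\ref{key} with $\omega(s)=|s|+\epsilon$ gives $\log(1+|w|/\epsilon)\le C_0(\ell\|E\|_r+1)$ a.e. Letting $\epsilon\downarrow\|F_1-F_2\|_r$, we get
\begin{equation}\label{stab}
\|u_1-u_2\|_\infty\le K\|F_1-F_2\|_r,\qquad K=e^{C_0(\ell\|E\|_r+1)}.
\end{equation}
In particular, the solution is unique. Note that $K$ does not depend on $t$.

\textbf{Step 2: existence.} Fix $t_0\in[0,1]$ and an integer $n>K\ell\|E\|_r$, and put $\tau=t_0/n$. For $t=0$, problem \eqref{pt} is solvable for every $F$ by the Lax--Milgram lemma. Suppose that it is solvable for every $F$ at some $t\le t_0-\tau$, and denote the solution by $S_t(F)$. By Step 1, the map
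\[
v\longmapsto S_t\big(F+\tau\,b(v)E\big)
\]
sends $\elle\infty$ into itself with Lipschitz constant at most $\tau K\ell\|E\|_r<1$. Its fixed point lies in $\W$ and solves \eqref{pt} with $t+\tau$ in place of $t$. After $n$ steps we reach $t_0$.
\end{proof}

\subsection{Slightly superlinear case}
It remains to show that only the values of $h$ on a bounded interval matter.

\begin{proof}[Proof of Theorem \ref{main}]
We first write $f$ as a divergence. Since $1/m<2/N$ and $\Omega$ is bounded, we may decrease $r$ so that $N<r<\infty$ and $1/m\le1/N+1/r$. By the inequalities of H\"older and Sobolev,
\[
\Big|\io f\varphi\Big|\le C\|f\|_m\|\nabla\varphi\|_{r'}\qquad\forall\,\varphi\in\W,\qquad r'=\frac r{r-1}<2.
\]
The Hahn--Banach theorem and the duality of $\elle{r'}$ and $\elle r$ then provide $F\in[\elle r]^N$, with $\|F\|_r\le C\|f\|_m$, such that $\io f\varphi=\io F\cdot\nabla\varphi$ for all $\varphi\in\W$.

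Let $g=|E|+|F|$. By \eqref{ipoh} there is $L>0$ with
\begin{equation}\label{level}
H(-L)<-C_0\|g\|_r,\qquad H(L)>C_0\|g\|_r.
\end{equation}
The function $b(s)=h(\max\{-L,\min\{s,L\}\})$ is bounded and Lipschitz.

Let $\tilde h$ be either $h$ or $b$, and let $u$ be a weak solution of \eqref{problem} with nonlinearity $\tilde h$. Lemma~\ref{key} applies with $w=u$, $\Phi=\tilde h(u)E+F$ and $\omega=1+|\tilde h|$, and gives $|P(u)|\le C_0\|g\|_r$. In both cases $P$ is increasing and coincides with $H$ on $[-L,L]$. So \eqref{level} forces $|u|<L$ a.e., and therefore $h(u)=b(u)$.

It follows that the problems with nonlinearities $h$ and $b$ have the same weak solutions, all of them bounded. By Proposition~\ref{lip} with $t=1$, there is exactly one.
\end{proof}

The proof has two by-products.

\begin{remark}[Dependence on the datum]
Let $u_1,u_2$ be the solutions with data $f_1,f_2$, where $\|f_i\|_m\le R$. Represent $f_2$ by a field $F_2$ and $f_1-f_2$ by a field $G$ as above, and put $F_1=F_2+G$. One level $L$, depending on $f_1,f_2$ only through $R$, serves for both problems. Hence \eqref{stab} gives $\|u_1-u_2\|_\infty\le C_R\|f_1-f_2\|_m$.
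\end{remark}

\begin{remark}[Faster growth]
Let $h$ be any locally Lipschitz function, and let $E$ and $F$ be nonzero. In the proof of Theorem~\ref{main} we may take instead $\omega=\|E\|_r|\tilde h|+\|F\|_r$ and $g=|E|/\|E\|_r+|F|/\|F\|_r$, so that $\|g\|_r\le2$. The conclusion of the theorem then holds as soon as
\[
\int_0^\infty\frac{ds}{\|E\|_r\,|h(\pm s)|+\|F\|_r}>2C_0\qquad\text{for both signs}.
\]
This sufficient condition has the same form as the criterion found for a radial example in \cite[Proposition 1.4]{BBC}.
\end{remark}

\end{document}
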